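\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Non-elementarity Theorem}
\newtheorem*{latthm}{Non-existence Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\upshape(\roman*)}
\newcommand{\e}{\emptyset}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\dv}{\preccurlyeq}
\newcommand{\ndv}{\not\preccurlyeq}
\newcommand{\bs}{\backslash}

\title{Confluence of self-distributivity is not elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

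\begin{document}

\begin{abstract}
Two terms that are equal by the left self-distributive law $x(yz)=(xy)(xz)$ can be expanded to one and the same term. The common expansion produced by Dehornoy's proof of this fact is bounded in size only by a tower of exponentials.

We show that no elementary bound exists. For every $L$ there are pairs of equivalent terms of size $O(n)$ all of whose common expansions have size at least $L$-fold exponential in $n$. Consequently, subword reversing in the geometry monoid of self-distributivity and the Polish algorithm have non-elementary complexity. We also exhibit two equivalent terms without a least common expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The left self-distributive law
\begin{equation}\tag{LD}
x(yz)=(xy)(xz)
\end{equation}
duplicates a variable. Applied from left to right, it therefore makes a term larger. We call such an application a \emph{step}, and the result of finitely many steps an \emph{expansion}. The smallest term offering a choice between two steps is $x(y(zw))$, and the two choices can be reconciled:
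\[
\begin{tikzcd}[column sep=small,row sep=small]
x(y(zw))\arrow[r]\arrow[d] & (xy)(x(zw))\arrow[r] & (xy)((xz)(xw))\arrow[dd]\\
x((yz)(yw))\arrow[d] & & \\
(x(yz))(x(yw))\arrow[r] & (x(yz))((xy)(xw))\arrow[r] & ((xy)(xz))((xy)(xw))
\end{tikzcd}
\]
Closing this diagram takes five further steps. Since expansion does not terminate, it is not clear that larger diagrams can be closed at all, nor at what cost.

\subsection{Confluence}
Two terms are \emph{equivalent} if they are connected by steps and inverse steps. Dehornoy \cite{De89} proved that equivalent terms always have a common expansion. This theorem underlies the structure theory of free self-distributive systems and, through it, the original construction of the ordering of the braid groups \cite{De94,De00a}.

The proof associates with each term $t$ an expansion $\partial t$ of size at most $2^{|t|}$. Terms that are $k$ steps away from $t$ expand to $\partial^kt$. The resulting bound is thus a tower of exponentials of height $k$.

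\subsection{The size of common expansions}
The same tower bounds the algorithms that look for a common expansion, notably subword reversing in the geometry monoid of the law; see \cite[Chs.~V, VIII]{De00a} and the surveys \cite{De11,De17}. To our knowledge, it has remained open whether it can be replaced by an elementary function, that is, by a tower of fixed height.

There are reasons to hope so. Equivalence itself can be decided in elementary time by means of braids \cite{De94,La94}, and in orthogonal term rewriting systems divergent reductions can be joined in exponentially many steps \cite{KS13}. The law (LD), however, overlaps with itself, as the diagram above shows.

\subsection{An instructive example}
One exponential is easy to obtain.

\begin{example}\label{ex:intro}
Consider the comb $x_1(x_2(\cdots(x_ny)))$. Apply one step at each odd position to obtain $p$, and one step at each even position to obtain $q$. Both terms have size $O(n)$. Yet together they prescribe every available step, and the first half of the proof of Proposition~\ref{prop:round} shows that this forces each common expansion to contain a complete binary tree of depth $n$.
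\end{example}

Prescribing all single steps does not force $\partial t$ in general. For $t=x((yz)w)$ there is only one step, and it does not lead to $\partial t=((xy)(xz))(xw)$. Example~\ref{ex:intro} therefore cannot simply be iterated.

\subsection{Locality}
What can be iterated is a stronger hypothesis: all sequences of steps of bounded length that act in a window of bounded depth are prescribed. We show that, for terms of a suitable shape, this hypothesis forces $\partial t$ and is inherited by $\partial t$, with smaller windows. Each round of this argument shrinks the windows in a way that does not depend on the size of the term, while two rounds gain one exponential. On a comb, all windows of a fixed size can be shared out between two terms of linear size.

\subsection{Summary and main results}
Section~\ref{sec:prelim} recalls the geometry monoid. In Section~\ref{sec:tracks}, we show that its least common multiples describe least common expansions. This rests on right cancellativity, the statement Dehornoy calls the Embedding Conjecture \cite[Ch.~IX]{De00a}. It serves us only as a tool; we include a full proof because we have no published one to cite, and we claim no priority for it. Section~\ref{sec:local} contains the locality argument, whose main result is Proposition~\ref{prop:round}. The reader should take note of Definitions~\ref{def:tight} and~\ref{def:rich} there.

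In Section~\ref{sec:main}, we derive the following result. Put $\exp_0(n)=n$ and $\exp_{L+1}(n)=2^{\exp_L(n)}$.

\begin{mainthm}[Theorem~\ref{thm:main}]
For every $L$ there is a constant $c$ such that, for all large $n$, the comb with $n+1$ leaves has two expansions of size at most $cn$ all of whose common expansions have size at least $\exp_L(n)$. This holds even for terms in one variable.
\end{mainthm}

In particular, no method that proves equivalence by exhibiting a common expansion runs in elementary time (Corollary~\ref{cor:alg}). Our second result concerns the question, discussed in \cite{De00b}, whether equivalence classes carry a lattice structure. For whole classes ordered by expansion, the answer is negative.

\begin{latthm}[Theorem~\ref{thm:nojoin}]
There is a term equivalent to $x(y(zw))$ that has no least common expansion with $x(y(zw))$.
\end{latthm}

\section{Preliminaries}\label{sec:prelim}

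\subsection{Terms and addresses}
Terms are built from variables with one binary operation. We view them as binary trees and write $|t|$ for the number of leaves. Vertices are named by \emph{addresses}, that is, words in $0$ (left) and $1$ (right); the root is $\e$. The subterm at the address $\alpha$ is $t/\alpha$. Two addresses are \emph{incomparable} if neither is a prefix of the other. A term $\pi$ is a \emph{truncation} of $t$ if every address of $\pi$ is an address of $t$.

Every term has a unique expression
\[
[A_1,\dots,A_j;y]:=A_1(A_2(\cdots(A_jy)))
\]
with $y$ a variable. We call the $A_i$ its \emph{entries} and $j$ its \emph{height}. We write $C_n$ for a term with $n$ entries that are all variables, called a \emph{comb}, and $T_n$ for a complete binary tree of depth $n$. The names of the variables will be irrelevant unless stated otherwise.

\subsection{The geometry monoid}
The symbol $D_\alpha$ \emph{acts} on $t$ if $t/\alpha$ has the form $A(BC)$. In that case $t\cdot D_\alpha$ is obtained by replacing this subterm with $(AB)(AC)$.

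\begin{definition}[Cf.\ \cite{De00a}]
The \emph{geometry monoid} $M$ is generated by the $D_\alpha$, subject to the following relations for all addresses $\alpha,\beta,\gamma$:
\begin{gather*}
D_{\alpha0\beta}D_{\alpha1\gamma}=D_{\alpha1\gamma}D_{\alpha0\beta},\qquad
D_{\alpha0\beta}D_\alpha=D_\alpha D_{\alpha00\beta}D_{\alpha10\beta},\\
D_{\alpha10\beta}D_\alpha=D_\alpha D_{\alpha01\beta},\qquad
D_{\alpha11\beta}D_\alpha=D_\alpha D_{\alpha11\beta},\\
D_{\alpha1}D_\alpha D_{\alpha1}D_{\alpha0}=D_\alpha D_{\alpha1}D_\alpha .
\end{gather*}
We write $f\dv g$, and say that $f$ \emph{divides} $g$, if $g=fh$ for some $h\in M$. The endomorphism $\sh_\gamma$ of $M$ sends $D_\alpha$ to $D_{\gamma\alpha}$.
\end{definition}

We use the following results of Dehornoy; see \cite[Chs.~VII, VIII]{De00a} and the summary in \cite{De09}.

\begin{theorem}\label{thm:deh}
\begin{enumerate}
\item The action of the generators extends to a partial right action of $M$ on terms.
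\item The monoid $M$ is left cancellative, and any $f,g\in M$ have a least common right multiple $f\vee g$. If $f$ and $g$ act on $t$, then so does $f\vee g$.
\item Define the \emph{residual} $f\bs g$ by $f\vee g=f(f\bs g)$. For distinct generators, $D_\alpha\vee D_\beta$ is the value of the relation whose sides begin with $D_\alpha$ and $D_\beta$. Every residual is obtained from these by finitely many applications of the rules
\begin{equation}\label{eq:rules}
(ff')\bs g=f'\bs(f\bs g),\qquad f\bs(gg')=(f\bs g)\bigl((g\bs f)\bs g'\bigr).
\end{equation}
\item If $t\cdot f=t\cdot g$ for some term $t$, then $fh=gh$ for some $h\in M$.
\end{enumerate}
\end{theorem}

The computation in (iii) is called \emph{subword reversing}. Its base case reads, for $\alpha\ne\beta$,
\begin{equation}\label{eq:table}
D_\alpha\bs D_\beta=
\begin{cases}
D_{\alpha00\gamma}D_{\alpha10\gamma}&\text{if }\beta=\alpha0\gamma,\\
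D_{\alpha01\gamma}&\text{if }\beta=\alpha10\gamma,\\
D_{\alpha1}D_\alpha&\text{if }\beta=\alpha1,\\
D_\beta D_{\beta1}D_{\beta0}&\text{if }\alpha=\beta1,\\
D_\beta&\text{otherwise.}
\end{cases}
\end{equation}
It follows that residuals commute with $\sh_\gamma$. Note also that $g\dv g'$ implies $f\bs g\dv f\bs g'$.

\begin{definition}
For $k\ge1$, let $G_k$ be the finite set of products of at most $k$ generators whose addresses have length at most $k$.
\end{definition}

\begin{remark}\label{rem:depth}
A step increases the size, preserves the height, and never moves a leaf closer to the root. Hence every $g\in G_k$ acts on $T_{k+2}$. If $g$ acts on $t$, then it acts on the truncation of $t$ at depth $k+2$, and so involves only the first $k+2$ entries of $t$. It also follows that the words representing an element $f\in M$ have bounded length. We denote the maximal length by $\nu(f)$.
\end{remark}

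\section{Least common expansions}\label{sec:tracks}

In this section, we let $M$ act on a free group and recognise the generators dividing an element from this action. The pattern of the argument is that of Krammer \cite{Kr02}, Paris \cite{Pa02} and H\'ee \cite{He09} for braid and Artin monoids. In place of a linear representation we use winding numbers, which were related to divisibility of braids by Wiest \cite{Wi11}.

\subsection{An action on a graph}
Let $\Gamma$ be the graph whose vertices are all addresses and which has, for each $\alpha$, an edge $l_\alpha$ from $\alpha$ to $\alpha0$ and two edges $o_\alpha,u_\alpha$ from $\alpha$ to $\alpha1$. We omit the index $\e$, and we put
\[
e_0=l,\quad e_1=o,\quad m_0=l_1,\quad m_1=o_1 .
\]
Define a map $d_\e\colon\Gamma\to\Gamma$ as follows. It sends the vertices $\e,0,1$ to $\e$. For $i\in\{0,1\}$, it sends the subgraphs below $i0$ and $i1$ isomorphically onto those below $0$ and $1i$, respectively. On the nine remaining edges it is given by
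\begin{equation}\label{eq:d}
e_i\mapsto1,\qquad l_i\mapsto l,\qquad o_i\mapsto o\,m_i,\qquad u_i\mapsto u\,m_i,\qquad u\mapsto u\,u_1o_1^{-1}u^{-1}.
\end{equation}
The map $d_\alpha$ acts in the same way below $\alpha$ and is the identity elsewhere.

The group $F=\pi_1(\Gamma,\e)$ is free on the loops $\xi_\alpha$ that descend to $\alpha$ along $l$- and $o$-edges, traverse $u_\alpha o_\alpha^{-1}$, and return the same way. By \eqref{eq:d}, the map $d_\e$ induces
\begin{equation}\label{eq:xi}
\xi_\e\mapsto\xi_\e\xi_1\xi_\e^{-1},\qquad \xi_i\mapsto\xi_\e,\qquad \xi_{i0\beta}\mapsto\xi_{0\beta},\qquad \xi_{i1\beta}\mapsto\xi_{1i\beta}.
\end{equation}

\begin{lemma}\label{lem:rep}
There are surjective endomorphisms $f^*$ of $F$, for $f\in M$, such that $D_\alpha^*$ is induced by $d_\alpha$ and $(fg)^*=f^*\circ g^*$.
\end{lemma}

\begin{proof}
Surjectivity and the first four families of relations are read off from \eqref{eq:xi}. For the last relation, we may take $\alpha=\e$. Both sides send $\xi_\e$ to $\xi_\e\xi_1\xi_{11}\xi_1^{-1}\xi_\e^{-1}$, each $\xi_i$ to $\xi_\e\xi_1\xi_\e^{-1}$, and each $\xi_{ij}$ to $\xi_\e$. The other generators lie below the eight leaves of $((xy)(xz))((xy)(xw))$. Both sides move them to the same position below the leaf of $x(y(zw))$ with the same variable.
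\end{proof}

\subsection{Tracks}
We identify elements of $F$ with reduced edge loops. A \emph{turn} is a pair of consecutive edges of which one descends and the other ascends. We give it the value
\[
+1\ \text{ for }\ u_\alpha o_\alpha^{-1},\ o_\alpha^{-1}u_\alpha,\ l_\alpha^{-1}u_\alpha,
\qquad
-1\ \text{ for }\ o_\alpha u_\alpha^{-1},\ u_\alpha^{-1}o_\alpha,\ u_\alpha^{-1}l_\alpha .
\]
The remaining turns $o_\alpha^{-1}l_\alpha$ and $l_\alpha^{-1}o_\alpha$ are \emph{illegal}. Reversing a path negates the values of its turns.

\begin{definition}
A \emph{track} is an element of $F$ without illegal turns. The \emph{degree} of an occurrence of an edge in a track is the sum of the values of the turns preceding it. A track is \emph{positive} if all degrees are non-negative.
\end{definition}

\begin{lemma}\label{lem:track}
For every $f\in M$, the map $f^*$ sends positive tracks to positive tracks.
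\end{lemma}

\begin{proof}
It suffices to treat $f=D_\alpha$. We suppress the prefix $\alpha$. If $\alpha=\e$, we imagine an additional edge above the root, along which each loop begins and ends.

In the source of $d_\alpha$, call the edges $e_i,l_i,u_i$ \emph{inner}; in the target, call $l,u,m_0,m_1$ inner. In both cases the inner edges form a tree. All other edges are \emph{marked}. Inner edges are mapped to inner paths, and the image of a marked edge contains exactly one marked edge.

Cut a track at its marked edges. A \emph{passage} consists of two consecutive marked edges meeting the tree, together with the inner path between them. It joins two of the following \emph{ports}: the edges arriving from above ($T$), the tail and head of $u$ ($U^-,U^+$), the tail and head of $o_i$ ($O^-,O^+$), and the edges leaving $i0$ and $i1$ downwards ($A,B$). A passage cannot use both values of $i$, nor join $O^-$ to $A$, since it would contain an illegal turn. Passages from a port to itself occur only at $T$, $A$ and $B$; they contain no inner edge and keep their form.

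The table lists all other passages, up to reversal. Edges at $T$, $A$ and $B$ are not displayed, since they form no turn with their neighbours. Rows involving $U^+$ have $i=1$. The third column is the reduced image, from its first marked edge to its last.
\[
\begin{array}{c|l|l|r}
\text{ports}&\text{passage}&\text{image}&\text{sum of turns}\\\hline
T,U^-&u&u\,u_1&0\\
T,O^-&e_io_i&o&0\\
T,A&e_il_i&l&0\\
T,B&e_iu_i&u\,m_i&0\\
T,O^+&e_iu_io_i^{-1}&u\,o^{-1}&1\\
T,U^+&o\,u^{-1}&u\,o_1u_1^{-1}&-1\\
U^-,O^-&u^{-1}e_io_i&u_1^{-1}u^{-1}o&-1\\
U^-,A&u^{-1}e_il_i&u_1^{-1}u^{-1}l&-1\\
U^-,B&u^{-1}e_iu_i&u_1^{-1}m_i&-1\\
U^-,O^+&u^{-1}e_iu_io_i^{-1}&u_1^{-1}o^{-1}&0\\
U^-,U^+&u^{-1}o\,u^{-1}&u_1^{-1}o_1u_1^{-1}&-2\\
U^+,O^-&u\,o_1&u_1o_1^{-1}u^{-1}o&0\\
U^+,A&u\,l_1&u_1o_1^{-1}u^{-1}l&0\\
U^+,B&u\,u_1&u_1&0\\
U^+,O^+&u\,u_1o_1^{-1}&u_1o_1^{-1}o^{-1}&1\\
O^-,B&o_i^{-1}u_i&o^{-1}u\,m_i&1\\
O^-,O^+&o_i^{-1}u_io_i^{-1}&o^{-1}u\,o^{-1}&2\\
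A,B&l_i^{-1}u_i&l^{-1}u\,m_i&1\\
A,O^+&l_i^{-1}u_io_i^{-1}&l^{-1}u\,o^{-1}&2\\
O^+,B&o_i&o\,m_i&0
\end{array}
\]
No marked edge cancels, no image contains an illegal turn, and each passage has the same sum of turns as its image. So the image of a track is a track, obtained by replacing its passages according to the table, and corresponding marked edges have equal degrees. Finally, in no image, read in either direction, is a turn $-1$ followed by a turn $+1$. Every inner edge of an image thus has degree at least that of one of its two ends, and positivity is preserved.
\end{proof}

\subsection{Recognising divisors}

\begin{definition}
An \emph{$\alpha$-witness} in a track is a subpath $o_\alpha u_{\alpha1}$ of degree $0$.
\end{definition}

\begin{lemma}\label{lem:witness}
We have $D_\alpha\ndv f$ if and only if $f^*(\omega)$ contains an $\alpha$-witness for some positive track $\omega$.
\end{lemma}

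\begin{proof}
Suppose first that $f=D_\alpha f'$, and suppress the prefix $\alpha$. The edges of a witness $o\,u_1$ in $f^*(\omega)$ are both marked. By the row $U^-,O^+$, they come from a passage $o_iu_i^{-1}e_i^{-1}u$ of $f'^*(\omega)$ whose ends have degree $0$. Its middle has degree $-1$, contrary to Lemma~\ref{lem:track}.

Now suppose that $D_\alpha\ndv f$. We argue by induction on $\nu(f)$.

\smallskip\noindent\textbf{\textit{Base case.}} For $f=1$, take $\omega=\xi_{\alpha1}$.

\smallskip\noindent\textbf{\textit{Inductive step.}} Write $f=D_\beta f'$. Then $\beta\ne\alpha$ and $D_\beta\bs D_\alpha\ndv f'$. We first record two consequences of the table, for subpaths of degree $0$. By the row $O^+,B$,
\begin{equation}\label{eq:w1}
d_\e\ \text{ turns an $i$-witness }o_iu_{i1}\text{ into }o\,m_iu_{1i}.
\end{equation}
By the rows $T,U^-$ and $T,B$ and $T,O^+$, applied at the address $1$,
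\begin{equation}\label{eq:w2}
d_1\ \text{ turns }o\,u_1\text{ into }o\,u_1u_{11},\text{ and }o\,m_iu_{1i}\text{ into a path beginning with }o\,u_1 .
\end{equation}

\emph{First case: $\alpha\ne\beta1$ and $\beta\ne\alpha1$.} By \eqref{eq:table}, the residual $D_\beta\bs D_\alpha$ is a generator or the least common multiple of two generators. One of them, say $D_{\alpha'}$, does not divide $f'$. So some $f'^*(\omega)$ contains an $\alpha'$-witness. Its two edges are marked for $d_\beta$ and are sent to $o_\alpha$ and $u_{\alpha1}$.

\emph{Second case: $\alpha=\beta1$.} Suppress the prefix $\beta$, so that $D_1D_\e\ndv f'$. If $D_1\ndv f'$, we obtain a $1$-witness for $f'$, and \eqref{eq:w1} turns it into a $1$-witness for $f$. Otherwise, $f'=D_1f''$ with $D_\e\ndv f''$. By \eqref{eq:w2}, a witness for $f''$ yields a subpath $o\,u_1u_{11}$ of degree $0$ in $f'^*(\omega)$. For $d_\e$, it is the end of a passage from $T$ or $U^-$ to $B$. In both cases the image ends with $o_1u_{11}$.

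\emph{Third case: $\beta=\alpha1$.} Suppress the prefix $\alpha$, so that $D_\e(D_1\vee D_0)\ndv f'$. If $D_\e\ndv f'$, the first part of \eqref{eq:w2} gives the required witness. Otherwise, $f'=D_\e f''$ with $D_i\ndv f''$ for some $i\in\{0,1\}$. Apply \eqref{eq:w1} to an $i$-witness for $f''$, and then the second part of \eqref{eq:w2}.
\end{proof}

\begin{proposition}\label{prop:thin}
Let $f,g\in M$ act on a term $t$.
\begin{enumerate}
\item If $t\cdot f=t\cdot g$, then $f=g$.
\item Every common expansion of $t\cdot f$ and $t\cdot g$ is an expansion of $t\cdot(f\vee g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:deh}(iv), part (i) follows once we show that $fh=gh$ implies $f=g$. Since $h^*$ is surjective, $fh=gh$ gives $f^*=g^*$. By Lemma~\ref{lem:witness}, the same generators divide $f$ and $g$. If there are none, then $f=g=1$. Otherwise, we cancel one of them on the left and use induction on $\nu(f)$.

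For part (ii), let $t\cdot ff'=t\cdot gg'$. Then $ff'=gg'$ by (i), and this element is a multiple of $f\vee g$.
\end{proof}

\section{Locality}\label{sec:local}

We now study how prescribed steps survive the passage from $t$ to $\partial t$. From here on, Proposition~\ref{prop:thin}(i) allows us to verify an equation in $M$ by comparing the effects of its two sides on one term.

\subsection{Residuals along distributions}
We need two families of elements. For $m\ge0$, put $\delta_m=D_{1^{m-1}}\cdots D_1D_\e$. This element transforms
\[
A_1(\cdots(A_m(BC)))\quad\text{into}\quad\bigl(A_1(\cdots(A_mB))\bigr)\bigl(A_1(\cdots(A_mC))\bigr).
\]
For a term $w$, put $\varepsilon_w=1$ if $w$ is a variable, and $\varepsilon_{w_0w_1}=D_\e\sh_0(\varepsilon_{w_0})\sh_1(\varepsilon_{w_1})$. This element transforms $Aw$ into the term obtained from $w$ by replacing each leaf $y$ with $Ay$. The commutations behind the next lemma go back to \cite[Ch.~VII]{De00a}.

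\begin{lemma}\label{lem:res}
Let $g$ act on a term $\pi$ with pairwise distinct variables.
\begin{enumerate}
\item If $b$ is a product of generators whose addresses extend leaves of $\pi$, then $b\bs g=g$. The same holds if all addresses in $b$ are incomparable with all addresses in $g$.
\item Given $h_\lambda\in M$ for each leaf $\lambda$ of $\pi$, we have
$g\bs\prod_\lambda\sh_\lambda(h_\lambda)=\prod_{\lambda'}\sh_{\lambda'}(h_\lambda)$.
Here $\lambda'$ runs over the leaves of $\pi\cdot g$, and $\lambda$ is the leaf of $\pi$ with the same variable.
\item If $\pi$ has height $m$, then $\delta_m\bs g=\sh_0(g)\sh_1(g)$.
\item We have $\varepsilon_\pi\bs\sh_1(g)=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $D_\alpha$ acts on $\pi$ and $\eta$ extends a leaf of $\pi$, then $\eta$ is incomparable with $\alpha$ or extends one of $\alpha0$, $\alpha10$, $\alpha11$. By \eqref{eq:table}, we have $D_\eta\bs D_\alpha=D_\alpha$, and $D_\alpha\bs D_\eta$ is the product of the copies of $D_\eta$ below the leaves of $\pi\cdot D_\alpha$. Using \eqref{eq:rules}, induct first on $b$ and then on $g$. The second assertion is immediate from \eqref{eq:table} and \eqref{eq:rules}.

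(ii) For $g=D_\alpha$, this follows from the computation just made, together with (i) and \eqref{eq:rules}. Now induct on $g$.

(iii) A generator acting inside an entry of $\pi$ is covered by (ii). Otherwise, it is $D_\alpha$ with $\alpha=1^a$ and $a\le m-2$. Take residuals along the factors of $\delta_m$ in turn. The factors before $D_{\alpha1}$ change nothing. The factor $D_{\alpha1}$ yields $D_\alpha D_{\alpha1}D_{\alpha0}$, and the factor $D_\alpha$ then leaves $D_{\alpha1}D_{\alpha0}$. By (ii), the remaining part $\delta_a$ turns this into $D_{1\alpha}D_{0\alpha}$.

So the formula holds for generators. Whenever it holds for $g$, the equation $\delta_m\sh_0(g)\sh_1(g)=g\delta_m$ shows that $g\bs\delta_m=\delta_m$. The general case follows by \eqref{eq:rules}.

(iv) Let $g=D_\alpha$, and induct on the length of $\alpha$. For $\alpha=\e$, we have $\varepsilon_\pi=D_\e D_1b$, where all addresses in $b$ extend $0$, $10$ or $11$. Then $(D_\e D_1)\bs D_1=D_\e$, and (i) applies. For $\alpha=i\beta$, we have $D_\e\bs\sh_1(D_\alpha)=\sh_i(\sh_1(D_\beta))$, and we apply the induction hypothesis to $\pi/i$.

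Whenever the formula holds for $g$, the equation $\varepsilon_\pi g=\sh_1(g)\varepsilon_{\pi\cdot g}$ shows that $\sh_1(g)\bs\varepsilon_\pi=\varepsilon_{\pi\cdot g}$. The general case again follows by \eqref{eq:rules}.
\end{proof}

\subsection{Unfolding}
We construct Dehornoy's term $\partial t$ from the root downwards. Let $r=[A_1,\dots,A_j;y]$ with $j\ge1$ and $A_j=[B_1,\dots,B_m;y']$. Then $r\cdot\delta_{j-1}$ is the product of the two smaller terms
\begin{equation}\label{eq:split}
r_0=[A_1,\dots,A_{j-1},B_1,\dots,B_m;y']\qquad\text{and}\qquad r_1=[A_1,\dots,A_{j-1};y].
\end{equation}

\begin{definition}
Put $\partial y=y$ for a variable $y$, and $\partial r=(\partial r_0)(\partial r_1)$ otherwise. For an address $\theta$ of $\partial t$, define $t_\theta$ by $t_\e=t$ and $t_{\theta i}=(t_\theta)_i$.

Let $\Sigma$ be a prefix-closed set of non-leaf addresses of $\partial t$, and let $j(\theta)$ be the height of $t_\theta$. Put
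\[
\Delta_\Sigma=\prod_{\theta\in\Sigma}\sh_\theta(\delta_{j(\theta)-1}),
\]
in any order in which each address comes after its prefixes. We write $\Delta_t$ if $\Sigma$ contains all non-leaf addresses, and $b_\theta$ if it consists of the proper prefixes of $\theta$.
\end{definition}

The order of the factors is immaterial, since incomparable generators commute. By construction,
\[
t\cdot\Delta_t=\partial t,\qquad (t\cdot b_\theta)/\theta=t_\theta,\qquad (\partial t)/\theta=\partial t_\theta .
\]
For example, $\partial C_n=T_n$. By \eqref{eq:split}, each entry of $t_\theta$ is a subterm of $t$ at an address ending in $0$.

\begin{definition}\label{def:tight}
A term is \emph{tight} if none of its addresses contains $00000$ or $011111$ as a factor.
\end{definition}

Combs are tight. If $t$ is tight, then all entries of all $t_\theta$ have height at most $4$. The next lemma traces a local operation on $t_\theta$ back to a local operation on $t$, however long $\theta$ may be.

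\begin{lemma}\label{lem:transport}
For every $k$ there is a $K$ with the following property. Let $t$ be tight, let $\theta$ be an address of $\partial t$, and let $g\in G_k$ act on $t_\theta/\gamma$. Then there is an element $g'\in G_K$, acting on some subterm $t/\gamma'$, such that
\[
\sh_{\theta\gamma}(g)\dv b_\theta\bs\sh_{\gamma'}(g').
\]
\end{lemma}

\begin{proof}
We move backwards along $\theta$, updating the pair $(\gamma,g)$. At every stage, either $\gamma$ contains a $0$, or $\gamma=1^a$ and we keep a number $v\le k+2$ such that $g$ acts on the term formed by the entries $a+1,\dots,a+v$. We call $v$ the \emph{width}. Initially, this is possible by Remark~\ref{rem:depth}.

Consider one move, from $r_i$ back to $r$, in the notation of \eqref{eq:split}. Given $z=\sh_\gamma(g)$ acting on $r_i$, we need an element $z'$ acting on $r$ with $\sh_i(z)\dv\delta_{j-1}\bs z'$. By \eqref{eq:rules}, these relations compose to the assertion.

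\emph{First case: $z$ involves only the entries $A_1,\dots,A_{j-1}$.} This is automatic if $i=1$. Take $z'=z$ and use Lemma~\ref{lem:res}(iii).

\emph{Second case: $i=0$ and $\gamma=1^{j-1}\eta$.} Take $z'=\sh_{1^{j-1}0\eta}(g)$ and use Lemma~\ref{lem:res}(ii). The new address contains a $0$, and $g$ is unchanged.

\emph{Third case: $i=0$ and $\gamma=1^a$ with $a<j-1<a+v$.} Take
\[
z'=\sh_{1^a}\bigl(\delta_{j-1-a}\sh_0(g)\bigr).
\]
Since $\delta_{j-1}=\sh_{1^a}(\delta_{j-1-a})\,\delta_a$, Lemma~\ref{lem:res}(ii) gives
\[
\delta_{j-1}\bs z'=\delta_a\bs\sh_{1^a0}(g)=\sh_{01^a}(g)=\sh_0(z).
\]
The new width is $j-a\le v$.

These cases are exhaustive. Only the third one changes $g$. It adds at most $k+1$ generators, with addresses of length at most $k$, and it lengthens the other addresses by one. It thus remains to bound the number of times it occurs.

The third case never occurs once $\gamma$ contains a $0$. If it preserves the width, then the last of the $v$ entries is $B_1$ before the move and $A_j$ after it. As subterms of $t$, the former is the left child of the latter. The first case leaves the $v$ entries unchanged. Hence $c$ successive occurrences of the third case that preserve the width produce an address of $t$ ending in $0^{c+1}$, and tightness gives $c\le3$. The width drops at most $k+2$ times. So the third case occurs at most $4(k+3)$ times.
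\end{proof}

\subsection{Rich elements}

\begin{definition}\label{def:rich}
An element $f\in M$ is \emph{$k$-rich on $t$ at $\alpha$} if $\sh_{\alpha\gamma}(g)\dv f$ whenever $g\in G_k$ acts on a subterm $t/\gamma$.
\end{definition}

\begin{proposition}\label{prop:round}
For every $k$ there is a $K$ with the following property. If $t$ is tight and $f$ is $K$-rich on $t$ at $\alpha$, then $\sh_\alpha(\Delta_t)\dv f$, and $\sh_\alpha(\Delta_t)\bs f$ is $k$-rich on $\partial t$ at $\alpha$.
\end{proposition}

\begin{proof}
We suppress the prefix $\alpha$, and take $K$ large enough for the two applications of Lemma~\ref{lem:transport} below.

\smallskip\noindent\textbf{\textit{Divisibility.}} We show $\Delta_\Sigma\dv f$ by induction on $\Sigma$. Suppose that $\Delta_\Sigma\dv f$, and let $\theta$ be a minimal non-leaf address outside $\Sigma$. Let $j$ be the height of $t_\theta$. For $a\le j-2$, the generator $D_\e$ acts on $t_\theta/1^a$. By Lemma~\ref{lem:transport} and richness, $D_{\theta1^a}\dv b_\theta\bs f$. The factors of $\Delta_\Sigma$ not belonging to $b_\theta$ have addresses incomparable with $\theta$. Lemma~\ref{lem:res}(i) therefore gives $D_{\theta1^a}\dv\Delta_\Sigma\bs f$.

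Now $\delta_m$ divides every common multiple of $D_\e,D_1,\dots,D_{1^{m-1}}$. This follows by induction from $\delta_m=\sh_1(\delta_{m-1})D_\e$, because $D_\e\dv\sh_1(\delta_{m-1})\bs D_\e$ by \eqref{eq:table}. Thus $\sh_\theta(\delta_{j-1})\dv\Delta_\Sigma\bs f$, which means $\Delta_{\Sigma\cup\{\theta\}}\dv f$.

\smallskip\noindent\textbf{\textit{Richness.}} Let $g\in G_k$ act on $(\partial t)/\theta=\partial t_\theta$. Put $d=k+2$, and let $w$ be the truncation of $\partial t_\theta$ at depth $d$. Then $g$ acts on $w$. Write
\[
t_\theta=[A_1,\dots,A_j;y],\qquad a=\max(j-d,0),\qquad r=[A_{a+1},\dots,A_j;y].
\]
Each splitting \eqref{eq:split} lowers the height by at most one. Hence the first $d$ levels of the unfolding of $t_\theta$ do not reach the entries $A_1,\dots,A_a$. That is, $w$ is also the truncation of $\partial r$ at depth $d$, and
\[
t_{\theta\eta}=A_1(\cdots(A_ar_\eta))\qquad\text{for all addresses $\eta$ of $w$.}
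\]
Let $c$ and $c'$ be the elements $\Delta_\Sigma$ for the terms $r$ and $t_\theta$, respectively, where $\Sigma$ consists of the non-leaf addresses of $w$. Comparing effects on $t_\theta$, we find
\[
c'=\sh_{1^a}(c)\,\sh_{1^{a-1}}(\varepsilon_w)\cdots\sh_1(\varepsilon_w)\,\varepsilon_w ,
\]
with no factor $\varepsilon_w$ if $a=0$. Applying Lemma~\ref{lem:res}(iv) $a$ times gives
\begin{equation}\label{eq:local}
c'\bs\sh_{1^a}(cg)=g .
\end{equation}

By tightness, the terms $r_\eta$ occurring here have height at most $4d$. So $cg$ lies in $G_{k'}$ for some $k'$ depending only on $k$, and it acts on $r=t_\theta/1^a$. Lemma~\ref{lem:transport} and richness yield $\sh_{\theta1^a}(cg)\dv b_\theta\bs f$. By \eqref{eq:local},
\[
\sh_\theta(g)\dv\bigl(b_\theta\sh_\theta(c')\bigr)\bs f .
\]
The remaining factors of $\Delta_t$ have addresses that are incomparable with $\theta$ or extend $\theta\lambda$ for a leaf $\lambda$ of $w$. By Lemma~\ref{lem:res}(i), we conclude that $\sh_\theta(g)\dv\Delta_t\bs f$.
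\end{proof}

\section{Main theorems}\label{sec:main}

\subsection{Gaining an exponential}
The term $\partial t$ is usually not tight. Between two applications of Proposition~\ref{prop:round}, we therefore pass to a suitable part of it. In this subsection, we fix a term $t$ and an element $f$ acting on it.

\begin{definition}
We say that $f$ \emph{displays} $(\pi,k)$ if there are a factorisation $f=bf'$ and an address $\alpha$ such that $\pi$ is a truncation of $(t\cdot b)/\alpha$ and $f'$ is $k$-rich on $\pi$ at $\alpha$.
\end{definition}

If $f$ displays $(\pi,k)$, then $|t\cdot f|\ge|\pi|$, and $f$ displays $(\pi',k)$ for every truncation $\pi'$ of a subterm of $\pi$. Proposition~\ref{prop:round} says that, for tight $\pi$, displaying $(\pi,K)$ implies displaying $(\partial\pi,k)$. Put $\Phi(n)=2^{\lfloor(n-1)/3\rfloor}-1$.

\begin{lemma}\label{lem:amp}
For every $k$ there is a $K$, independent of $t$, $f$ and $n\ge4$, such that displaying $(T_n,K)$ implies displaying $(T_{\Phi(n)},k)$.
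\end{lemma}

\begin{proof}
Let $j=\lfloor(n-1)/3\rfloor$. We pass from $T_n$ to $T_{2^j-1}$ by taking parts and applying $\partial$ to two tight terms. The claim then follows from two applications of Proposition~\ref{prop:round}.

Define $P_0=y$ and $P_{i+1}=[y,P_i,P_i,y;y]$. The term $P=P_j$ is tight and has $N=4(2^j-1)$ non-leaf addresses. Its depth is at most $3j+1$, so it is a truncation of $T_n$.

We build an address $\theta$ of $\partial P$ letter by letter, until $P_\theta$ is a variable. Here $P_\theta$ denotes the term obtained by unfolding $P$ along $\theta$. If the last entry of $P_\theta$ is not a variable, we append $0$. If it is a variable, we append $1$ when the previous letter is $0$, and we append $0$ otherwise. By \eqref{eq:split}, each letter lowers the size of $P_\theta$ by exactly one. So $\theta$ has length $N$.

The last entry of each non-variable $P_i$ is a variable. A letter $0$ chosen by the first rule is therefore followed by $1$. It follows that $\theta$ contains neither $000$ nor $11$. In particular, the number $m$ of its ones is at least $\lfloor N/3\rfloor\ge2^j-1$.

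Let $Q$ be the truncation of $\partial P$ whose non-leaf addresses are the proper prefixes of $\theta$. It is tight. Its entries are variables, except possibly the last one, which is the subterm reached at the first $0$ of $\theta$ and is of the same kind. Passing to $r_0$ in \eqref{eq:split} replaces this entry with its own entries. Doing so once for each $0$ in $\theta$ leads to the comb $C_m$. Hence $\partial C_m=T_m$ is a subterm of $\partial Q$.
\end{proof}

\subsection{Non-elementarity}
We arrive at the main result.

\begin{theorem}\label{thm:main}
For every $L$ there is a constant $c$ with the following property. For all large $n$, the comb $C_n$ has expansions $p_n$ and $q_n$ of size at most $cn$ such that every common expansion of $p_n$ and $q_n$ has size at least $\exp_L(n)$. The variables of $C_n$ may be chosen arbitrarily.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:round} once, to the tight term $C_n$, and then Lemma~\ref{lem:amp} $L+1$ times. We obtain a number $K$, depending only on $L$, with the following property for large $n$. If $f$ acts on $C_n$ and is $K$-rich on $C_n$ at $\e$, then $f$ displays $(T_m,1)$ with $m=\Phi^{L+1}(n)$. For large $n$, we have $\Phi(n)\ge8n$ and $\Phi(8n)\ge8\cdot2^n$. Thus
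\begin{equation}\label{eq:big}
|C_n\cdot f|\ge m\ge\exp_L(n).
\end{equation}

It remains to write such an $f$ as the least common multiple of two short elements. Put $\ell=K+2$. For $0\le a\ell<n$, the \emph{$a$-th block} consists of the entries $a\ell+1,\dots,\min((a+2)\ell,n)$ of $C_n$. Let $\Omega_a$ be the least common multiple of all elements $\sh_{1^i}(g)$, with $g\in G_K$ and $i\ge a\ell$, that act on $C_n$ and involve only this block.

Up to the shift $\sh_{1^{a\ell}}$, the element $\Omega_a$ depends only on the length of the block. By Theorem~\ref{thm:deh}(ii), it acts on the comb formed by the block. So it replaces the block with a list of entries whose total size is bounded in terms of $K$.

Blocks with indices of equal parity are disjoint, and the corresponding elements commute. Put
\[
f_0=\prod_{a\text{ even}}\Omega_a,\qquad f_1=\prod_{a\text{ odd}}\Omega_a,\qquad p_n=C_n\cdot f_0,\qquad q_n=C_n\cdot f_1 .
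\]
Both terms have size at most $cn$, where $c$ depends only on $K$.

An element $g\in G_K$ acting on $C_n/1^i$ involves at most $\ell$ consecutive entries, by Remark~\ref{rem:depth}. These lie in the block with index $\lfloor i/\ell\rfloor$. Hence $\sh_{1^i}(g)$ divides $f_0$ or $f_1$. All other subterms of $C_n$ are variables. So $f=f_0\vee f_1$ is $K$-rich on $C_n$ at $\e$. By Proposition~\ref{prop:thin}(ii), every common expansion of $p_n$ and $q_n$ is an expansion of $C_n\cdot f$, and \eqref{eq:big} completes the proof.
\end{proof}

Recall that the Polish algorithm \cite[Ch.~IX]{De00a} applies steps to one or the other of two given terms until they coincide.

\begin{corollary}\label{cor:alg}
None of the following quantities is bounded by an elementary function.
\begin{enumerate}
\item The number of steps needed to reach a common expansion of two equivalent terms, as a function of their sizes.
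\item The number of steps made by the Polish algorithm on two equivalent terms, as a function of their sizes.
\item The length of a shortest word for $f\bs g$, as a function of the total length of words for $f$ and $g$, written out with their addresses.
\end{enumerate}
In particular, subword reversing in $M$ does not run in elementary time.
\end{corollary}

\begin{proof}
A step at most doubles the size. Reaching a common expansion of $p_n$ and $q_n$ therefore takes at least $\log_2(\exp_L(n)/cn)$ steps. As $L$ is arbitrary, this proves (i) and (ii). For (iii), note that $f_0$ and $f_1$ are products of at most $cn$ generators with addresses of length at most $cn$, and that $p_n\cdot(f_0\bs f_1)$ is a common expansion.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} excludes every tower of fixed height. It does not show that the linear height in Dehornoy's upper bound is necessary, since $c$ grows very quickly with $L$. Nor does it bound the length of proofs that may use (LD) in both directions: the terms $p_n$ and $q_n$ are connected through $C_n$ by $O(n)$ steps and inverse steps.
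\end{remark}

\subsection{Terms without a least common expansion}
In Proposition~\ref{prop:thin}(ii), the two terms are expansions of one term. This hypothesis cannot be weakened to equivalence.

\begin{theorem}\label{thm:nojoin}
The terms
\[
t=x(y(zw))\qquad\text{and}\qquad q=\bigl[(xy)((xz)x),\ x(yz),\ xy;\ w\bigr]
\]
are equivalent, but have no least common expansion.
\end{theorem}

\begin{proof}
A direct computation gives
\begin{align*}
q\cdot D_0&=\bigl[((xy)(xz))((xy)x),\ x(yz),\ xy;\ w\bigr]=t\cdot D_1D_\e D_1D_1D_\e D_{00},\\
q\cdot D_{10}&=\bigl[(xy)((xz)x),\ (xy)(xz),\ xy;\ w\bigr]=t\cdot D_\e D_1D_1D_\e D_1 .
\end{align*}
Both terms are thus common expansions of $t$ and $q$. Suppose that $q\cdot h$ is a least one. By Proposition~\ref{prop:thin}(i), the element $h$ divides both $D_0$ and $D_{10}$. Hence $h=1$, and $q=t\cdot g$ for some $g\in M$. Using Proposition~\ref{prop:thin}(i) again, we obtain
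\[
gD_{10}=D_\e D_1D_1D_\e D_1 .
\]
No side of a defining relation of $M$ occurs as a factor of the word on the right. It is therefore the only word representing its element, and it does not end with $D_{10}$. This is a contradiction.
\end{proof}

\end{document}
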